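\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}

\title{A short proof of Daval's explicit bounds\\ for the logarithmic sum of the M\"obius function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using M\"obius inversion and a comparison of sums with integrals, we give a short proof of Daval's three explicit bounds $|m(x)|\le A'_j/(\log x)^j$, $j=0,1,2$, for $m(x)=\sum_{n\le x}\mu(n)/n$.

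The only auxiliary function is built from $\mu$ truncated at $10^{12}$. The published computations of Hurst and Helfgott give a monotone majorant for it in a few lines. The case $j=0$ follows at once, with $1/5400$ in place of $1/4343$, and needs no estimate at infinity for $M(x)=\sum_{n\le x}\mu(n)$.

A single induction then gives the cases $j=1$ and $j=2$, from the same estimates for $M$ that Daval used. As in his proof, the exact thresholds come from evaluating $m(n)$ for $n<5\times10^6$.
\end{abstract}

\section{Introduction}

Let $\mu$ be the M\"obius function, and put $M(x)=\sum_{n\le x}\mu(n)$ and $m(x)=\sum_{n\le x}\mu(n)/n$. Our subject is the main result of Daval's article \cite{Daval}.

\begin{thmA}[Daval]
\[
|m(x)|\le
\begin{cases}
1/4343 & (x\ge 2\,160\,605),\\
0.0130073/\log x & (x\ge 97\,063),\\
362.84/(\log x)^2 & (x\ge 2).
\end{cases}
\]
\end{thmA}

We reach it through the following statement.

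\begin{thmAp}
\[
|m(x)|\le
\begin{cases}
1/5400 & (x\ge 7\,290\,000),\\
0.013005/\log x & (x\ge 230\,000),\\
362.84/(\log x)^2 & (x>1).
\end{cases}
\]
\end{thmAp}

We describe the background first and the method afterwards. Explicit bounds for $m$ have usually been deduced from bounds for $M$, and completed by calculations on bounded intervals. The proof of Theorem~A$'$ takes the following results for granted, and nothing else. All of them predate \cite{Daval} and come from sources on which it also relies.
\begin{align}
&\text{(Hurst \cite[\S6.1]{Hurst})} & |M(x)|&\le \sqrt{x} && (1\le x\le 10^{16}), \label{hurst}\\
&\text{(Helfgott \cite[\S2.4]{Helfgott})} & |m(x)|&\le \sqrt{2/x} && (1\le x\le 10^{12}), \label{helf1}\\
&\text{(Helfgott \cite[\S2.4]{Helfgott})} & |m(x)|&\le 1/(2\sqrt{x}) && (3\le x\le 7.7\times10^{9}), \label{helf2}\\
&\text{(Ramar\'e \cite[Thm.~1.1]{Ramare})} & |M(x)|&\le 0.013\,x/\log x && (x\ge 1\,078\,853), \label{ramare}\\
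&\text{(El Marraki \cite[p.~421]{ElMarraki})} & |M(x)|&\le 362.7\,x/(\log x)^2 && (x>1). \label{marraki}
\end{align}

Passing from $M$ to $m$ amounts to bounding
\[
m_1(x)=m(x)-\frac{M(x)}{x}.
\]
Balazard \cite{Balazard} proved that $|m_1(x)|\le x^{-2}\int_1^x|M(t)|\diff t+8/(3x)$, which multiplies the constant in a bound for $M(x)/x$ by about $3/2$. The difficulty in Theorem~A is that the factor must be below $1.0006$ for \eqref{ramare} and below $1.0004$ for \eqref{marraki}.

Daval achieves this with two kernels. The first is Balazard's, whose Mellin transform he evaluates by M\"untz's formula and analytic continuation. The second is the step function designed by Cohen, Dress and El Marraki \cite{CDM} to prove that $|M(x)|\le x/4345$ for $x\ge2\,160\,535$. Its coefficients were not all published, so its numerical properties have to be quoted (see \cite[Remarque~2]{Daval}). Each of the three bounds then takes one pass with the first kernel and two with the second.

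Better constants are now known. Ramar\'e and Zuniga Alterman \cite{RZ} nearly halve the constant in \eqref{ramare} and deduce that $|m(x)|\le0.010032/\log x$ for $x\ge617\,990$. Johnston, Leong and Tudzi \cite[Thm.~A.1]{JLT} replace $362.7$ by $2.9189$ in \eqref{marraki}. Chirre and Helfgott \cite{CH} prove that $|m(x)|\le 3/(\pi\cdot10^{10})+11.39/\sqrt{x}$, using extremal band-limited functions and the residues of $1/\zeta$ up to height $10^{10}$. For large $x$, Theorem~A can be read off from these results and Balazard's inequality, but the work then lies in their much longer proofs. We use none of them, and we claim no numerical record.

We replace both of Daval's kernels by one function given by a closed formula.

\begin{thm}\label{identities}
Let $K\ge1$ be an integer. Put $c=Km(K)-M(K)$ and
\begin{equation}\label{defH}
H(t)=1-\sum_{k\le K}\mu(k)\Big\lfloor\frac tk\Big\rfloor+Km(K)\Big\lfloor\frac tK\Big\rfloor\qquad(t\ge1).
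\end{equation}
Then, for all $x\ge K$,
\begin{align}
M(x)+c&=\sum_{n\le x}\mu(n)H(x/n), \label{idM}\\
xm_1(x)-c&=\int_1^x m(u)H(x/u)\diff u. \label{idm}
\end{align}
\end{thm}

These identities are not new, although we prove them in full. Formula \eqref{idM} is an instance of the identity behind the method of Chebyshev and von Sterneck, as used in \cite{CDM}. Formula \eqref{idm} is an instance of \cite[Th\'eor\`eme~1]{Daval}, and the idea of using it to bound $m$ by its own earlier values is Daval's. Truncating $\mu$ and correcting the last coefficient is a device used by Diamond and Erd\H{o}s \cite{DE} for prime number estimates. Daval also points to the sums $\sum_{k\le K}\mu(k)\{t/k\}$ as the key to finding good kernels \cite[\S3]{Daval}.

The simplification comes from Lemma~\ref{majorant} below. For $K=10^{12}$, the triangle inequality bounds $|H|$ by a \emph{non-decreasing} function $\Phi$ with $\int\Phi(t)t^{-2}\diff t<1/10800$. The corresponding bound in \cite{Daval} is about $1/2641$. Since $\Phi$ is monotone, adding \eqref{idM} and \eqref{idm} gives the first inequality of Theorem~A$'$ directly. The spare factor $4$ lets us treat the logarithms crudely, so that one induction gives the other two. Neither the function nor the inequality of \cite{CDM} enters our argument, though that inequality remains an ingredient of Ramar\'e's proof of \eqref{ramare}. The other results of \cite{Daval}, such as its Theorems B, C and D, are not considered here.

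\section{\texorpdfstring{From $M$ to $m$}{From M to m}}

\subsection{Tools for the conversion}

We use the classical formula
\begin{equation}\label{meissel}
\sum_{n\le y}\mu(n)\lfloor y/n\rfloor=\sum_{r\le y}\sum_{n\mid r}\mu(n)=1\qquad(y\ge1).
\end{equation}
For an integer $N\ge1$ it reads $Nm(N)=1+\sum_{2\le n\le N}\mu(n)\{N/n\}$, where $\{\cdot\}$ is the fractional part. This gives Meissel's inequality
\begin{equation}\label{one}
|m(x)|\le1\qquad(x\ge1).
\end{equation}
The proof of Theorem~\ref{identities} is postponed to \S\ref{sec:identities}. Until then we fix $K=10^{12}$. By \eqref{hurst} and \eqref{helf1},
\begin{equation}\label{atK}
|M(K)|\le\sqrt K,\qquad K|m(K)|\le1.5\sqrt K,\qquad |c|\le2.5\sqrt K.
\end{equation}

\begin{lem}\label{majorant}
For all $t\ge1$ we have $|H(t)|\le\Phi(t)$, where $\Phi$ is the non-decreasing function
\[
\Phi(t)=
\begin{cases}
0 & (0<t<K),\\
4.5\,t/\sqrt K & (K\le t\le10^{16}),\\
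0.51\,K & (t>10^{16}).
\end{cases}
\]
Moreover, for all $x>0$,
\begin{equation}\label{mass}
\int_0^\infty\Phi(x/u)\diff u\le\frac{x}{10800}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{meissel},
\[
1-\sum_{k\le K}\mu(k)\lfloor t/k\rfloor=\sum_{k>K}\mu(k)\sum_{n\le t/k}1=\sum_{n\le t/K}\big(M(t/n)-M(K)\big).
\]
Therefore
\[
H(t)=\sum_{n\le t/K}\big(M(t/n)+c\big).
\]
This sum is empty for $t<K$. For $K\le t\le10^{16}$, we use \eqref{hurst}, \eqref{atK} and $\sum_{n\le y}n^{-1/2}\le2\sqrt y$ to get
\[
|H(t)|\le 2\sqrt t\,\sqrt{t/K}+2.5\sqrt K\cdot\frac tK=\frac{4.5\,t}{\sqrt K}.
\]
For larger $t$, write $\lfloor y\rfloor=y-\{y\}$ in \eqref{defH}. The two terms $tm(K)$ cancel, leaving
\[
H(t)=1+\frac{M(K)}2+\sum_{k\le K}\mu(k)\Big(\Big\{\frac tk\Big\}-\frac12\Big)-Km(K)\Big\{\frac tK\Big\}.
\]
By \eqref{atK}, $|H(t)|\le 1+K/2+2\sqrt K\le0.51K$.

The function $\Phi$ is non-decreasing because $\Phi(10^{16})=0.045K$. Finally,
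\[
\frac1x\int_0^\infty\Phi(x/u)\diff u=\int_0^\infty\frac{\Phi(t)}{t^2}\diff t
=\frac{4.5\log(10^4)}{10^6}+\frac{0.51}{10^4}<9.25\times10^{-5}<\frac1{10800}.\qedhere
\]
\end{proof}

\begin{lem}\label{conversion}
For $x\ge K$ and $U\ge1$ we have
\[
|m_1(x)|\le\frac1{10800}\sup_{U\le u\le x/K}|m(u)|+\frac{KU}{x},
\]
where an empty supremum is $0$.
\end{lem}

\begin{proof}
By \eqref{idm} and Lemma~\ref{majorant},
\[
x|m_1(x)|\le|c|+\int_1^{x/K}|m(u)|\,\Phi(x/u)\diff u.
\]
We bound the part $u\ge U$ of the integral by means of \eqref{mass}. The part $u<U$ is at most $0.51KU$ by \eqref{one}, and $|c|\le0.49KU$ by \eqref{atK}.
\end{proof}

\subsection{\texorpdfstring{A constant bound for $|m(x)|$}{A constant bound for |m(x)|}}

Put $x_0=2700^2=7\,290\,000$.

\begin{prop}\label{constant}
We have $|m(x)|\le1/5400$ for all $x\ge x_0$.
\end{prop}

\begin{proof}
For $x\le7.7\times10^9$ this follows from \eqref{helf2}, and for $7.7\times10^9\le x\le K$ from \eqref{helf1}. For $x\ge K$, adding \eqref{idM} and \eqref{idm} gives
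\[
xm(x)=\sum_{n\le x}\mu(n)H(x/n)+\int_1^xm(u)H(x/u)\diff u.
\]
Since $\Phi$ is non-decreasing, $|H(x/n)|\le\Phi(x/n)\le\int_{n-1}^n\Phi(x/u)\diff u$. Hence, by \eqref{one} and \eqref{mass},
\[
x|m(x)|\le2\int_0^\infty\Phi(x/u)\diff u\le\frac{x}{5400}.\qedhere
\]
\end{proof}

\begin{rem}
This proof uses only the estimates \eqref{hurst}--\eqref{helf2}, all of which concern bounded intervals.
\end{rem}

\subsection{\texorpdfstring{Converting the bounds $|M(x)/x|\le A_j/\log^j x$}{Converting the logarithmic bounds for M}}

Let $A_1=0.013$ and $A_2=362.7$ be the constants in \eqref{ramare} and \eqref{marraki}. Put
\[
B_1=0.013005,\quad T_1=230\,000,\qquad B_2=362.84,\quad T_2=1.
\]
Since $B_1/2700<4.9\times10^{-6}$ and $B_2/2700<0.135$, we have
\begin{equation}\label{room}
A_j+\frac{B_j}{2700}+10^{-8}\le B_j\qquad(j=1,2).
\end{equation}

\begin{prop}\label{logs}
For $j=1,2$ and all $x\ge T_j$ we have $|m(x)|\log^jx\le B_j$.
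\end{prop}

\begin{proof}
We start with the interval $[T_j,e^{70j}]$. For $x_0\le x\le e^{70j}$, Proposition~\ref{constant} suffices, since $70/5400<0.013$ and $140^2/5400<4$. For $T_j\le x\le x_0$, the bounds \eqref{helf2} and \eqref{one} give respectively
\[
|m(x)|\log x\le\frac{\log T_1}{2\sqrt{T_1}}<0.0129\quad(j=1),
\qquad
|m(x)|\log^2x\le\log^2x_0<16^2\quad(j=2).
\]

Now assume the inequality on $[T_j,X]$, for some $X\ge e^{70j}$. We extend it to $[T_j,KX]$, which proves the proposition by induction. Let $X<x\le KX$ and take $U=x^{j/4}$. Then $x\ge K$, $U>e^{17}>T_j$ and $x/K\le X$. For $U\le u\le x/K$, the induction hypothesis gives
\[
|m(u)|\le\frac{B_j}{\log^jU}=\frac{4B_j}{\log^jx},
\]
because $(4/j)^j=4$ for both values of $j$. Lemma~\ref{conversion}, together with \eqref{ramare} or \eqref{marraki}, therefore yields
\[
|m(x)|\log^jx\le A_j+\frac{B_j}{2700}+\frac{K\log^jx}{x^{1-j/4}}.
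\]
The last term is decreasing for $x\ge e^4$. At $x=e^{70j}$ it equals $70Ke^{-52.5}$ if $j=1$, and $140^2Ke^{-70}$ if $j=2$. Both numbers are less than $10^{-8}$, since $e^{52.5}>10^{22}$ and $e^{70}>10^{30}$. We conclude by \eqref{room}.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
Combine Propositions \ref{constant} and \ref{logs}.
\end{proof}

\subsection{Bounded intervals and the exact thresholds}

\begin{proof}[Proof of Theorem A]
Theorem~A$'$ contains the third inequality. It also contains the second for $x\ge230\,000$ and the first for $x\ge x_0$. By \eqref{helf2}, the first extends down to $x\ge4\,715\,413>(4343/2)^2$. As $m$ is constant on each interval $[n,n+1)$, what remains is the finite list of inequalities
\begin{equation}\label{finite}
\begin{aligned}
4343\,|m(n)|&\le1 &&(2\,160\,605\le n\le4\,715\,412),\\
|m(n)|\log(n+1)&\le0.0130073 &&(97\,063\le n<230\,000).
\end{aligned}
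\end{equation}
These hold by direct evaluation of the sums $m(n)$; see Remark~\ref{check}.
\end{proof}

\begin{rem}\label{check}
The evaluation \eqref{finite} was carried out by Daval \cite[Lemme~5]{Daval}, and we have not rerun it. It is the only thing taken from \cite{Daval} without proof, and Theorem~A$'$ does not depend on it. Daval's two thresholds are the least possible for their constants, so they reflect individual values of $m(n)$, which any proof has to inspect. The following PARI/GP loop repeats the check. In it, \texttt{b} is a rational upper bound for $|m(n)|$, and an empty output confirms \eqref{finite}.
\begin{verbatim}
{ s = 0;
  for(n = 1, 4715412,
    s += moebius(n)*(10^30\n);  b = (abs(s) + n)/10^30;
    if(n >= 2160605 && 4343*b > 1, print(n));
    if(n >= 97063 && n < 230000 && b*log(n+1) > 0.0130073, print(n))) }
\end{verbatim}
\end{rem}

\subsection{\texorpdfstring{Proof of the two identities of Theorem \ref{identities}}{Proof of the two identities of Theorem 1}}\label{sec:identities}

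\begin{proof}[Proof of Theorem \ref{identities}]
Let $x\ge K$. By \eqref{meissel} with $y=x/k$, we have $\sum_{n\le x}\mu(n)\lfloor x/(nk)\rfloor=1$ for every $k\le K$. Inserting \eqref{defH}, we get
\[
\sum_{n\le x}\mu(n)H(x/n)=M(x)-M(K)+Km(K),
\]
which is \eqref{idM}.

Next, $\int_1^ym(u)\diff u=\sum_{n\le y}\mu(n)(y/n-1)=ym_1(y)$ for $y\ge1$. Hence, for $1\le y\le x$,
\[
\int_1^xm(u)\Big\lfloor\frac yu\Big\rfloor\diff u
=\sum_{\ell\le y}\int_1^{y/\ell}m(u)\diff u
=\sum_{\ell n\le y}\mu(n)\Big(\frac{y}{\ell n}-1\Big)=y-1.
\]
The last step groups the terms according to $r=\ell n$; only $r=1$ contributes. We apply this with $y=x/k$ for $k\le K$ and obtain
\begin{align*}
\int_1^xm(u)H(x/u)\diff u
&=xm_1(x)-\sum_{k\le K}\mu(k)\Big(\frac xk-1\Big)+Km(K)\Big(\frac xK-1\Big)\\
&=xm_1(x)+M(K)-Km(K),
\end{align*}
which is \eqref{idm}.
\end{proof}

\end{document}
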